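\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Near-Optimal Multiply Constant-Weight Codes with Growing Weights and Arbitrary Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chee, Kiah, Zhang and Zhang proved that multiply constant-weight codes (MCWCs) asymptotically meet the Johnson type bound when the number of parts, the weights and the distance are fixed and the lengths grow in fixed proportion. We give an algebraic construction that needs none of these to be fixed. For every fixed distance $d$, the bound is asymptotically tight for any number of parts and any total weight up to $n^{1/(2d+3)}$, where $n$ is the smallest length. For $d\ge 6$ this range is best possible apart from the exponent. The bound is also asymptotically tight for all distances at once when the total weight is at most a small power of $\log n$. For equal lengths and weights, we obtain larger ranges, including a sharp threshold for codes of fixed strength.
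\end{abstract}

\begin{IEEEkeywords}
multiply constant-weight codes, Johnson bound, generalized packing designs, linearized Reed--Solomon codes.
\end{IEEEkeywords}

\section{Introduction}

In a multiply constant-weight code (MCWC), the coordinates are divided into $m$ parts of lengths $n_1,\ldots,n_m$, and every codeword has exactly $w_i$ ones in the $i$-th part. The case $m=1$ gives the constant-weight codes. MCWCs arose in the design of loop physically unclonable functions \cite{Loop}, and they are equivalent to the generalized packing designs of Bailey and Burgess \cite{BB}. A code of total weight $W=\sum_i w_i$ and distance $d=2\delta$ corresponds to a packing of strength $t=W-\delta+1$.

The basic upper bound on the size of an MCWC is of Johnson type. Chee, Kiah, Zhang and Zhang \cite{CKZZ} used Kahn's matching theorem \cite{Kahn} to show that it is asymptotically tight when $m$, the weights and the distance are fixed and the lengths grow proportionally. For $m=1$ this is R\"odl's theorem \cite{Rodl}. Exact values for $d=2W-2$ and large lengths in certain congruence classes were found in \cite{CGKLZZ,WWSG}. Further asymptotic and exact results are known for designs and their partite versions \cite{Keevash}, for nonbinary constant-weight codes \cite{LS,WLS}, and for packings invariant under a group \cite{CheeG}. In all of these results the weights are constants.

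Less is known when the weights grow, even for $m=1$. The hypergraph to which the matching theorem is applied has edges of size $\binom Wt$, which is then unbounded. Kuzjurin settled distance four for $W=o(n)$ \cite{Kuz77}, and studied fixed strength, where the critical weight has order $\sqrt n$ \cite{Kuz95}. For fixed $d\ge6$ and $W=o(n)$, the construction of Graham and Sloane \cite{GS} misses the Johnson bound by a factor of about $(\delta-1)!$. For general $m$ with equal lengths $n$ and weights $w$, Reed--Solomon codes meet the bound when $t\le m$ and $n/w$ is a large enough prime power \cite{Loop}.

We prove a version of the theorem of \cite{CKZZ} that is uniform in all parameters (Theorem~\ref{main}). Write $n$ for the smallest length. We show that the Johnson type bound is asymptotically tight in each of the following situations:
\begin{enumerate}
\item[(i)] $d$ is fixed and $W\le n^{1/(2d+3)}$, or $t$ is fixed and $W\le n^{1/(4t+8)}$, with any number of parts and any ratios between the lengths;
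\item[(ii)] $d$ is arbitrary and $W\le(\log n)^c$, for an absolute constant $c>0$;
\item[(iii)] $W$ is bounded and the bound tends to infinity, even if some parts stay short;
\item[(iv)] $d$ is arbitrary, every part has length $n$ and weight two, and $m\le n^{1/11}$.
\end{enumerate}

Section~\ref{pre} fixes notation and recalls the bound. Section~\ref{cons} gives the construction, and Section~\ref{asy} deduces the asymptotic theorem. Section~\ref{equal} treats equal lengths and weights. There we also show that a polynomial restriction on $W$ is necessary in (i), and locate the threshold for fixed strength.

\section{Preliminaries}\label{pre}

Let $\vn=(n_1,\ldots,n_m)$ and $\vw=(w_1,\ldots,w_m)$ with $n_i\ge w_i\ge1$, and let $W=\sum_iw_i$. Take disjoint sets $X_1,\ldots,X_m$, the {\em parts}, with $|X_i|=n_i$. We identify a binary vector with its support. A {\em word} is thus a set with exactly $w_i$ points in each $X_i$, and the number of words is
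\[V(\vn)=\prod_{i}\binom{n_i}{w_i}.\]
The largest size of a set of words with minimum Hamming distance at least $d=2\delta$ is $T(\vn,d,\vw)$. We write $M(m,n,d,w)$ for it when all $n_i=n$ and all $w_i=w$. The cases $\delta=1$ and $\delta>W$ are trivial, so we assume $2\le\delta\le W$ and put
\[h=\delta-1,\qquad t=W-h,\qquad u=\min\{t,h\}.\]
A set of words has distance at least $d$ if and only if no $t$-set lies in two of them. Equivalently, a codeword can be recovered after any $h$ of its points are erased.

A {\em type} is an integer vector $\vh=(h_1,\ldots,h_m)$ with $0\le h_i\le w_i$ and $\sum_ih_i=h$. Given a type, we always write $t_i=w_i-h_i$. Counting the sets with $t_i$ points in each $X_i$ gives the Johnson type bound
\begin{equation}\label{J}
T(\vn,d,\vw)\le J\triangleq\min_{\vh}\prod_i\frac{\binom{n_i}{t_i}}{\binom{w_i}{t_i}}
=\frac{V(\vn)}{\max_{\vh}\prod_i\binom{n_i-t_i}{h_i}}.
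\end{equation}

We call the $W$ numbers $n_i/k$, where $1\le i\le m$ and $1\le k\le w_i$, the {\em ratios}, and count them with multiplicity. The $h$-th largest ratio is the {\em critical length} $\nu$. At most $h-1$ ratios exceed $\nu$, and at most $t$ are smaller than $\nu$. For $0\le s\le m$, put
\[\Gamma_s(\vn)=\max_{\vh}\frac{\prod_{i=1}^m n_i^{h_i}}{\prod_{i=1}^s h_i!},
\qquad
J^*=\frac1{\Gamma_m(\vn)}\prod_i\frac{n_i^{w_i}}{w_i!}.\]
Then $\Gamma_m(\vn)$ is the product of the $h$ largest ratios, and $J^*$ is the product of the other $t$. Hence, with $r$ running over all ratios,
\begin{equation}\label{prod}
\Gamma_m(\vn)=\nu^h\prod_r\max\{1,r/\nu\},\qquad J^*=\nu^t\prod_r\min\{1,r/\nu\}.
\end{equation}
At least $h$ ratios have $k\le h$. Also, $\binom{n_i}{t_i}\le n_i^{t_i}/t_i!$. These two facts give
\begin{equation}\label{nu}
\nu\ge \frac{\min_in_i}{h},\qquad J\le J^*\le\nu^t.
\end{equation}
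If all $n_i\ge a$, then
\begin{equation}\label{V}
\Bigl(1-\frac{W^2}{a}\Bigr)\prod_i\frac{n_i^{w_i}}{w_i!}\le V(\vn)\le\prod_i\frac{n_i^{w_i}}{w_i!}.
\end{equation}

The next lemma is standard.

\begin{lemma}\label{mono}
Let $n_i\le n_i'$ for all $i$.
\begin{enumerate}
\item[(i)] $T(\vn,d,\vw)\le T(\vn',d,\vw)$.
\item[(ii)] $T(\vn,d,\vw)/V(\vn)\ge T(\vn',d,\vw)/V(\vn')$.
\item[(iii)] If $n_i\ge w_ia$, then replacing the $i$-th part by $w_i$ parts of length $a$ and weight one does not increase the maximum size.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (iii) follow by embedding. For (ii), start from an optimal code of lengths $\vn'$. Choose a random $n_i$-subset of each part, and keep the codewords inside the chosen sets. Each codeword is kept with probability $V(\vn)/V(\vn')$.
\end{proof}

Ingham \cite{Ingham} proved that $\pi(x+x^\theta)-\pi(x)\sim x^\theta/\log x$ for fixed $5/8<\theta<1$. We need only the following consequence.

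\begin{lemma}\label{primes}
There is a constant $L_0\ge1$ such that $[L-L^{3/4},L]$ contains at least $\sqrt L$ primes for every real $L\ge L_0$.
\end{lemma}

\section{A Construction of Near-Optimal MCWCs}\label{cons}

We divide the parts into {\em cells} and recover a codeword from $t$ of its points in two stages. The first stage finds how many points each cell has lost, and the second finds the lost points. The cells that lost points form a multiset and not an ordered list. Paying only for the multiset gains the factorials $h_i!$ that appear in the bound. We describe the second stage first.

\subsection{Recovering points from their cells}

Let $q$ be a prime, let $D\ge2$, and write $K=\FF_{q^D}=\FF_q\oplus Y$ for an $\FF_q$-subspace $Y$. A {\em cell} is a copy of $\FF_q\times Y$. A point $x$ of a cell thus has a {\em tag} $\tau(x)\in\FF_q$ and a {\em value} $v(x)\in Y$. Let $Z$ be a disjoint union of at most $q-1$ cells. A subset of $Z$ is {\em regular} if its points have distinct tags.

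The next lemma combines the symmetric function method of Graham and Sloane \cite{GS} with the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP}. These codes play a similar role in the maximally recoverable codes of \cite{MPK}.

\begin{lemma}\label{base}
Every family $\F$ of regular $W$-subsets of $Z$ has a subfamily $\F'$ with $|\F'|\ge|\F|/q^{Dh}$ and the following property. Suppose that $B,B'\in\F'$ contain the same $t$-set $S$, and that
\[|(B\setminus S)\cap c|=|(B'\setminus S)\cap c|\le D\quad\text{for every cell }c.\]
Then $B=B'$.
\end{lemma}

\begin{proof}
For $U\subseteq Z$, put $P_U(z)=\prod_{x\in U}(z-\tau(x))$. For $B\in\F$ and a cell $c$, let $f_{B,c}$ be the polynomial of degree less than $|B\cap c|$ with $f_{B,c}(\tau(x))=v(x)$ for all $x\in B\cap c$. Put
\[F_{B,c}=P_{B\cap c}+f_{B,c}\in K[z].\]
The first summand has coefficients in $\FF_q$. By Lagrange's formula, the second has coefficients in $Y$. So $F_{B,c}$ determines both summands, and hence $B\cap c$.

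Choose $\beta$ with $K=\FF_q(\beta)$. Choose elements $\gamma_c\in K^*$ whose norms to $\FF_q$ are distinct, and elements $\zeta_c$ of the algebraic closure with $\zeta_c^{q-1}=\gamma_c$. Then $\zeta_c^{q^k-1}\in K$ for all $k\ge0$. Let $\F'$ be a largest subfamily of $\F$ on which the vector
\[\Bigl(\sum_c\zeta_c^{q^k-1}F_{B,c}(\beta^{q^k})\Bigr)_{0\le k<h}\in K^h\]
is constant. It has the required size.

Let $B,B',S$ be as in the statement, and put $e_c=|(B\setminus S)\cap c|$. The polynomials $F_{B,c}$ and $F_{B',c}$ are monic of the same degree, and they agree at the tags of $S\cap c$. Therefore
\[F_{B,c}-F_{B',c}=P_{S\cap c}(z)\sum_{0\le l<e_c}b_{c,l}z^l,\qquad b_{c,l}\in K.\]
Put $\omega_{c,l}=\zeta_cP_{S\cap c}(\beta)\beta^l$. Since $P_{S\cap c}\in\FF_q[z]$, the choice of $\F'$ gives
\begin{equation}\label{moore}
\sum_{c,l}\frac{b_{c,l}}{\zeta_c}\,\omega_{c,l}^{q^k}=0,\qquad 0\le k<h.
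\end{equation}
Each $\zeta_c$ is an eigenvector of the $K$-linear map $\xi\mapsto\xi^{q^D}$, with eigenvalue the norm of $\gamma_c$. Hence the $\zeta_c$ are linearly independent over $K$. Moreover, $P_{S\cap c}(\beta)\ne0$ and $e_c\le D$. It follows that the $h$ elements $\omega_{c,l}$ are linearly independent over $\FF_q$. Their Moore matrix $(\omega_{c,l}^{q^k})$ is therefore nonsingular, and (\ref{moore}) forces all $b_{c,l}=0$. Thus $B=B'$.
\end{proof}

\subsection{Labels that describe the erased points}

We now label the points of a set $B$ so that the labels on any $t$-subset $S$ reveal a prescribed function of $B\setminus S$. The function takes values in $\FF_p$, and revealing it reduces the number of labelings by a factor of exactly $p$. The idea of using linear labels to separate the blocks through a $t$-set comes from the block spreading constructions of Wilson \cite{Wilson} and Blanchard \cite{Blanchard}. Here we need the label alphabet to be small.

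\begin{lemma}\label{label}
Let $p\ge N\ge1$ with $p$ prime, and let $\chi_1,\ldots,\chi_N:Z\to\FF_p^*$. There are a field $K'$ with $|K'|\le p^{u(N+1)}q^u$ and maps $\Delta_S:(K')^S\to\FF_p$, one for each regular $t$-set $S$, with the following property. For every regular $W$-set $B$ and every $\lambda\in\FF_p^N$, there is a set $\Y(B,\lambda)\subseteq(K')^B$ of size $|K'|^t/p$ such that
\begin{enumerate}
\item[(i)] distinct members of $\Y(B,\lambda)$ agree in fewer than $t$ positions;
\item[(ii)] for every $y\in\Y(B,\lambda)$ and every $t$-set $S\subset B$,
\[\Delta_S(y|_S)=\sum_{k=1}^N\lambda_k\prod_{x\in B\setminus S}\chi_k(x).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\lceil\log_pq\rceil$, and fix an injection $\iota$ from $\FF_q$ to the polynomials over $\FF_p$ of degree less than $e$. Fix distinct $\theta_1,\ldots,\theta_N\in\FF_p$. Put $\sigma=1$ if $u=h$, and $\sigma=-1$ otherwise. For $x\in Z$, let $r_x\in\FF_p[\theta]$ have degree less than $N$ and satisfy $r_x(\theta_k)=\chi_k(x)^\sigma$ for all $k$. Define
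\[\xi_x=r_x+\iota(\tau(x))\prod_{k=1}^N(\theta-\theta_k).\]
Then $\deg\xi_x<N+e$ and $\xi_x(\theta_k)=\chi_k(x)^\sigma\ne0$. Points with distinct tags have distinct polynomials $\xi_x$.

Let $K'$ be the quotient of $\FF_p[\theta]$ by an irreducible polynomial of degree $u(N+e)$. Since $p^e<pq$, its order is as stated. Represent its elements by polynomials of degree less than $u(N+e)$. A product of $u$ of the $\xi_x$ then needs no reduction. Let $\Tr$ be the trace from $K'$ to $\FF_p$, and put $\alpha_x=\xi_x^\sigma\in K'$. The $\alpha_x$ are nonzero, and they are distinct on every regular set.

For $y\in(K')^S$, let $y^*\in K'[z]$ be the polynomial of degree less than $t$ with $y^*(\alpha_x)=y_x$ for $x\in S$. Define
\[\Delta_S(y)=\Tr\Bigl(y^*(0)\Big/\prod_{x\in S}\alpha_x\Bigr).\]

Given $B$ and $\lambda$, we claim that some $b\in K'$ satisfies
\begin{equation}\label{b}
\Tr\Bigl(b\Big/\prod_{x\in S}\alpha_x\Bigr)=\sum_k\lambda_k\prod_{x\in B\setminus S}\chi_k(x)
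\quad\text{for all $t$-sets }S\subset B.
\end{equation}
Recall that every $\FF_p$-linear functional on $K'$ has the form $\phi\mapsto\Tr(b_0\phi)$.

If $\sigma=1$, let $b_0$ represent the functional $\phi\mapsto\sum_k\lambda_k\phi(\theta_k)$, and take $b=b_0\prod_{x\in B}\xi_x$. Evaluating at $\phi=\prod_{x\in B\setminus S}\xi_x$, a product of $h=u$ factors, gives (\ref{b}).

If $\sigma=-1$, let $b$ represent the functional $\phi\mapsto\sum_k\lambda_k\phi(\theta_k)\prod_{x\in B}\chi_k(x)$. Evaluating at $\phi=\prod_{x\in S}\xi_x$, a product of $t=u$ factors, again gives (\ref{b}).

Let $\Y(B,\lambda)$ consist of the vectors $(f(\alpha_x))_{x\in B}$, where
\[f(z)=b+f_1z+\cdots+f_tz^t\in K'[z],\qquad\Tr(f_t)=0.\]
There are $|K'|^t/p$ such polynomials. If two of them agree at $t$ of the $\alpha_x$, then they also agree at $0$, and so they are equal. This gives the size of $\Y(B,\lambda)$ and (i). For (ii), we have $f=(y|_S)^*+f_t\prod_{x\in S}(z-\alpha_x)$. Putting $z=0$ yields
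\[\Delta_S(y|_S)=\Tr\Bigl(b\Big/\prod_{x\in S}\alpha_x\Bigr)-(-1)^t\Tr(f_t).\]
The last term vanishes, and (\ref{b}) completes the proof.
\end{proof}

\subsection{Numbering the multisets of cells}

The function to be revealed is an enumerative code in the sense of Cover \cite{Cover}. What matters is that each of its summands depends on only two counts.

Let $Z_1,\ldots,Z_s$ be disjoint subsets of $Z$, where $Z_i$ is a union of $g_i$ cells taken in a fixed order. For $0\le i\le s$ and $0\le j\le w_1+\cdots+w_i$, put
\[Q_i(j)=\max\Bigl\{\prod_{l=1}^i\binom{g_l+h_l-1}{h_l}:\ 0\le h_l\le w_l,\ h_1+\cdots+h_i=j\Bigr\}.\]
In particular, $Q_0(0)=1$. Let $E\subseteq Z$ have $h_i\le w_i$ points in each $Z_i$. Write $j_i=h_1+\cdots+h_i$, and let $r_{i,c}$ be the number of points of $E$ in the first $c$ cells of $Z_i$. Define
\begin{equation}\label{rho}
\rho(E)=\sum_{i=1}^s\sum_{c=1}^{g_i-1}Q_{i-1}(j_{i-1})\binom{r_{i,c}+c-1}{c}.
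\end{equation}

\begin{lemma}\label{enum}
We have $0\le\rho(E)<Q_s(j_s)$. The numbers $h_1,\ldots,h_s$ and $\rho(E)$ determine how many points $E$ has in each cell of $Z_1\cup\cdots\cup Z_s$.
\end{lemma}

\begin{proof}
For fixed $i$, the numbers $r_{i,c}+c-1$ with $1\le c<g_i$ form a strictly increasing sequence in $[0,g_i+h_i-2]$. Its rank in colexicographic order is $e_i=\sum_c\binom{r_{i,c}+c-1}{c}$. Hence $0\le e_i<\binom{g_i+h_i-1}{h_i}$, and $e_i$ and $h_i$ determine the cell counts in $Z_i$.

Put $\rho_0=0$ and $\rho_i=\rho_{i-1}+e_iQ_{i-1}(j_{i-1})$, so that $\rho_s=\rho(E)$. By induction,
\[\rho_i<\binom{g_i+h_i-1}{h_i}Q_{i-1}(j_{i-1})\le Q_i(j_i).\]
Thus $e_i$ and $\rho_{i-1}$ are the quotient and remainder of $\rho_i$ on division by $Q_{i-1}(j_{i-1})$. This recovers $e_s,\ldots,e_1$ in turn.
\end{proof}

\subsection{Near-optimal MCWCs}

We first treat lengths that are all equal apart from a few {\em special} parts. Different types have different numbers of multisets of cells. To avoid a loss from this, we add a third coordinate taken from a Chinese remainder code \cite{Mandelbaum}. The part of $\FF_p$ that a type does not need for $\rho$ then carries the leading digit of the message of that code.

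\begin{proposition}\label{core}
There is an absolute constant $C_0\ge1$ for which the following holds. Let $0<\eps\le1/10$, $H=\lceil2u^3/\eps\rceil$ and $0\le s\le\min\{m,H\}$. Let $a$ be an integer with
\begin{equation}\label{a}
a\ge W^{4u+6}\exp\bigl((u/\eps)^{C_0}\bigr).
\end{equation}
Suppose that $a\le n_i\le Ha$ for $i\le s$, that $n_i=a$ for $i>s$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $u=h$;
\item[(b)] $w_1+\cdots+w_s\le H$, and $w_i=1$ for $i>s$.
\end{enumerate}
Then $T(\vn,d,\vw)\ge(1-6\eps)V(\vn)/\Gamma_s(\vn)$.
\end{proposition}

\begin{proof}
Call the first $s$ parts special, and put $W_s=w_1+\cdots+w_s$. Call $j$ {\em feasible} if $j=h_1+\cdots+h_s$ for some type. In both cases, every feasible $j$ is at most $H$.

\vspace{0.2cm}{\em Step 1: Parameters.} Put
\[g=\lceil H^2/\eps\rceil,\qquad G=gH^2,\qquad N=G(H+1)^2,\qquad D=\max\{2,u\}.\]
Let $g_i=\lceil gn_i/a\rceil$ for $i\le s$, and let $g_i=1$ for $i>s$. Then $g\le g_i\le gH$ for $i\le s$, so $g_1+\cdots+g_s\le G$. Choose primes $p$ and $q$ with
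\[G^H/\eps<p\le2G^H/\eps,\qquad W^2/\eps+G<q\le4GW^2/\eps.\]
Note that $p>N$, and that $Q_s(j)\le G^H<\eps p$ for every feasible $j$.

Let $Z$ be the disjoint union of $Z_1,\ldots,Z_m$, where $Z_i$ consists of $g_i$ cells. The number of cells is at most $G+W<q$. Let $\F$ be the family of regular sets with $w_i$ points in each $Z_i$. In case (b), we also require that members of $\F$ have at most one point in each cell.

Choose $w_i$ points from each $Z_i$, independently and uniformly. The probability that two tags coincide is at most $W^2/(2q)\le\eps/2$. In case (b), the probability that two points share a cell is at most $H^2/(2g)\le\eps/2$. Hence $|\F|\ge(1-\eps)\prod_i(g_iq^D)^{w_i}/w_i!$. Lemma~\ref{base} gives a subfamily $\F'$ with
\begin{equation}\label{Fsize}
|\F'|\ge(1-\eps)\,q^{Dt}\prod_i\frac{g_i^{w_i}}{w_i!}.
\end{equation}

\vspace{0.2cm}{\em Step 2: The functions $\chi_k$.} Let $E$ range over the $h$-subsets of members of $\F$. In the notation of (\ref{rho}), consider the statistics
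\[j_s\qquad\text{and}\qquad(H+1)j_{i-1}+r_{i,c}\quad(1\le i\le s,\ 1\le c<g_i).\]
There are at most $G$ of them. Each has the form $\psi(E)=\sum_{x\in E}\psi(x)$ for a function $\psi:Z\to\mathbb Z$, and satisfies $0\le\psi(E)<(H+1)^2$. Since $r_{i,c}\le H$, each summand of (\ref{rho}) is a function of a single statistic.

By the Vandermonde determinant, every $\FF_p$-valued function of $\psi(E)$ is a linear combination of the functions
\[\omega^{\psi(E)}=\prod_{x\in E}\omega^{\psi(x)},\qquad\omega=1,2,\ldots,(H+1)^2.\]
Let $\chi_1,\ldots,\chi_N$ list all the maps $x\mapsto\omega^{\psi(x)}$, with repetitions if necessary. Then for every integer-valued function $\phi$ there is a $\lambda\in\FF_p^N$ such that
\begin{equation}\label{rank}
\rho(E)+\phi(j_s)\equiv\sum_k\lambda_k\prod_{x\in E}\chi_k(x)\pmod p\qquad\text{for all }E.
\end{equation}
Apply Lemma~\ref{label} to $\chi_1,\ldots,\chi_N$ to obtain $K'$ and the maps $\Delta_S$.

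\vspace{0.2cm}{\em Step 3: The code.} Put
\[L=\Bigl\lceil\frac{a}{gq^D|K'|}\Bigr\rceil,\qquad\Lambda=q^D|K'|L.\]
Since $D\le u+1$,
\[gq^D|K'|\cdot L_0(4GW^2/\eps)^2\le W^{4u+6}\cdot L_0\,g\,p^{u(N+1)}(4G/\eps)^{2u+3}.\]
The numbers $g$, $G$, $N$ and $\log p$ are bounded by fixed powers of $u/\eps$. So for a suitable $C_0$, condition (\ref{a}) gives $L\ge L_0(4GW^2/\eps)^2$. In particular,
\[L\ge\max\{L_0,\ q^2,\ (W/\eps)^4\}.\]

Put $\eta=\eps/W$. By Lemma~\ref{primes}, each of the disjoint intervals $[(1-\eta)L,L]$ and $[(1-\eta)gL,gL]$ contains at least $q$ primes. In each interval, index $q$ of them by $\FF_q$. For $x\in Z_i$, let $\ell_x$ be the prime with index $\tau(x)$, taken from the first interval if $i\le s$ and from the second if $i>s$. The points of a regular set receive distinct primes.

For feasible $j$, put
\[A_j=\bigl\lceil(1-\eta)^tL^tg^{t-W_s+j}\bigr\rceil,\qquad\text{and let}\qquad
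R=\min_{j\text{ feasible}}A_j\Bigl\lfloor\frac p{Q_s(j)}\Bigr\rfloor.\]
Let $S$ be a $t$-subset of $B\in\F$, and suppose that $E=B\setminus S$ has $j$ points in special parts. Then $S$ has $t-W_s+j$ points in the other parts, so
\begin{equation}\label{crt}
\prod_{x\in S}\ell_x\ge A_j.
\end{equation}
For an integer $0\le\mu<R$, define
\begin{equation}\label{rhomu}
\rho^{\mu}(E)=\rho(E)+Q_s(j)\lfloor\mu/A_j\rfloor.
\end{equation}
Lemma~\ref{enum} and the choice of $R$ give $0\le\rho^\mu(E)<p$. Let $\lambda^\mu$ be a vector that represents $\rho^\mu$ as in (\ref{rank}).

Take $Z_i\times K'\times\{0,\ldots,L-1\}$ as the $i$-th part if $i\le s$, and $Z_i\times K'\times\{0,\ldots,gL-1\}$ if $i>s$. The lengths are $n_i^+=g_i\Lambda$ and $n_i^+=g\Lambda$, respectively. Let $\C$ consist of the words
\[\{(x,\ y_x,\ \mu\bmod\ell_x):x\in B\},\qquad B\in\F',\quad0\le\mu<R,\quad y\in\Y(B,\lambda^\mu).\]

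\vspace{0.2cm}{\em Step 4: Distance.} We show that any $t$ points of such a word determine $(B,\mu,y)$. Their first coordinates form a $t$-set $S\subset B$. The set $S$ determines the type of $E=B\setminus S$, and hence $j$. From the second coordinates we compute $\Delta_S(y|_S)$, which gives the integer $\rho^\mu(E)$. By (\ref{rhomu}), division by $Q_s(j)$ yields $\rho(E)$ and $\lfloor\mu/A_j\rfloor$.

By Lemma~\ref{enum}, we now know how many points $E$ has in each cell of a special part. The other parts are single cells, so their counts are given by the type. All these counts are at most $h\le D$ in case (a), and at most one in case (b). Hence Lemma~\ref{base} determines $B$.

The third coordinates give $\mu$ modulo $\prod_{x\in S}\ell_x$. By (\ref{crt}), this and $\lfloor\mu/A_j\rfloor$ determine $\mu$. Finally, Lemma~\ref{label}(i) determines $y$. Therefore $\C$ has distance at least $d$, and
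\[|\C|=|\F'|\,R\,|K'|^t/p.\]

\vspace{0.2cm}{\em Step 5: Size.} We have $(1-\eta)^t\ge1-\eps$ and $\lfloor p/Q_s(j)\rfloor\ge(1-\eps)p/Q_s(j)$. For every type,
\[\prod_{i\le s}\binom{g_i+h_i-1}{h_i}\le \exp\Bigl(\frac{H^2}{2g}\Bigr)\prod_{i\le s}\frac{g_i^{h_i}}{h_i!}
\le\frac1{1-\eps}\prod_{i\le s}\frac{g_i^{h_i}}{h_i!}.\]
It follows that
\[\frac Rp\ge(1-\eps)^3L^t\min_{\vh}\ \prod_{i>s}g^{t_i}\prod_{i\le s}\frac{h_i!}{g_i^{h_i}}.\]
Together with (\ref{Fsize}) and (\ref{V}), this gives
\[|\C|\ge(1-\eps)^4\min_{\vh}\ \prod_{i=1}^m\frac{(n_i^+)^{t_i}}{w_i!}\prod_{i\le s}h_i!
\ \ge\ (1-\eps)^4\frac{V(\vn^+)}{\Gamma_s(\vn^+)}.\]

Since $1\le g\Lambda/a\le L/(L-1)$, we have $n_i\le n_i^+$ for all $i$. Also, $n_i^+/n_i$ is at most $(1+1/g)L/(L-1)$ for $i\le s$, and at most $L/(L-1)$ for $i>s$. Thus
\[\Gamma_s(\vn^+)\le(1+1/g)^H(1-1/L)^{-h}\,\Gamma_s(\vn)\le(1-\eps)^{-2}\,\Gamma_s(\vn).\]
Lemma~\ref{mono}(ii) now gives $T(\vn,d,\vw)\ge(1-\eps)^6V(\vn)/\Gamma_s(\vn)$.
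\end{proof}

\section{Asymptotic Sizes for Arbitrary Lengths}\label{asy}

In our notation, the asymptotic theorem of \cite{CKZZ} reads as follows.

\begin{proposition}[Chee {\em et al.} \cite{CKZZ}]\label{old}
Fix $m$, $\vw$, $d$ and $c_1,\ldots,c_m>0$, and let $n_i=c_iv$. Then $T(\vn,d,\vw)\sim J^*$ as $v\to\infty$.
\end{proposition}

In that setting $J\sim J^*$, and $\nu$ is proportional to $v$. We show that it suffices for $\nu$ to be large in terms of $W$ and $u$.

\subsection{Uniform asymptotic theorem}

\begin{theorem}\label{main}
There is an absolute constant $C\ge1$ for which the following holds. Let $m$, $\vn$ and $\vw$ be arbitrary, let $d=2\delta$ with $2\le\delta\le W$, and put $u=\min\{\delta-1,W-\delta+1\}$. If $0<\eps\le1/2$ and the critical length satisfies
\[\nu\ge W^{4u+6}\exp\bigl((u/\eps)^C\bigr),\]
then
\[(1-\eps)J\le T(\vn,d,\vw)\le J.\]
\end{theorem}

\begin{corollary}\label{cor}
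There is an absolute constant $c>0$ such that $T(\vn,d,\vw)\sim J$ along every sequence of parameters that satisfies one of the following conditions, where $n=\min_in_i$:
\begin{enumerate}
\item[(i)] $n\to\infty$, $d$ is fixed and $W\le n^{1/(2d+3)}$;
\item[(ii)] $n\to\infty$, $t$ is fixed and $W\le n^{1/(4t+8)}$;
\item[(iii)] $n\to\infty$, $u\le(\log n)^c$ and $W\le n^{1/(12u)}$;
\item[(iv)] $W$ is bounded and $J\to\infty$.
\end{enumerate}
Condition (iii) covers all distances when $W\le(\log n)^c$.
\end{corollary}

\begin{proof}
We use (\ref{nu}). In (i), $\nu\ge n/h$ and $4u+6\le2d+2$. In (ii), $\nu\ge n/W$ and $u\le t$. In (iv), $\nu\ge J^{1/t}$. In these three cases $u$ is bounded and $\nu/W^{4u+6}\to\infty$, so Theorem~\ref{main} eventually applies for each fixed $\eps$.

For (iii), take $c=1/(3C)$ and $\eps=(\log n)^{-c}$. Then $\nu/W^{4u+6}\ge n/W^{11u}\ge n^{1/12}$, while $(u/\eps)^C\le(\log n)^{2/3}$. Finally, if $W\le(\log n)^c$, then $W^{12u}\le W^{12W}\le n$ for large $n$.
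\end{proof}

Each of the four cases contains Proposition~\ref{old}. For $m=1$, case (i) removes the factor $(\delta-1)!$ lost in the Graham--Sloane bound, for all weights up to $n^{1/(2d+3)}$.

\subsection{Proof of Theorem~\ref{main}}

The upper bound is (\ref{J}). For the lower bound, let $0<\eps\le1/10$ and assume that
\[\nu\ge2W^{4u+6}\exp\bigl((u/\eps)^{C_0}\bigr).\]
We prove that $T(\vn,d,\vw)\ge(1-10\eps)J$. The theorem follows on replacing $\eps$ by $\eps/10$ and choosing $C$ large. Every integer $a\ge\nu/2$ satisfies (\ref{a}), and in particular $W^2/a\le\eps$. Let $H=\lceil2u^3/\eps\rceil$.

Consider a type that selects the $h$ largest ratios. If $h_i>0$, then $n_i\ge\nu$. Hence
\[\prod_i\binom{n_i-t_i}{h_i}\ge(1-W/\nu)^h\,\Gamma_m(\vn)\ge(1-\eps)\Gamma_m(\vn).\]
By (\ref{J}), it is enough to show that
\begin{equation}\label{goal1}
T(\vn,d,\vw)\ge(1-9\eps)V(\vn)/\Gamma_m(\vn).
\end{equation}

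Raise every length below $\lfloor\nu\rfloor$ to $\lfloor\nu\rfloor$. This changes neither $\nu$ nor $\Gamma_m(\vn)$. By Lemma~\ref{mono}(ii), inequality (\ref{goal1}) for the new lengths implies it for the old ones. So we may assume that all $n_i\ge\lfloor\nu\rfloor$. Since $V(\vn)/\Gamma_m(\vn)\le J^*$, it remains to prove under this assumption that
\begin{equation}\label{goal2}
T(\vn,d,\vw)\ge(1-9\eps)J^*.
\end{equation}

\vspace{0.2cm}Case 1: $h\le t$.\vspace{0.1cm}

Suppose that $n_i>h\nu$ for some $i$. Then $w_i\le h-1$, since otherwise $h$ ratios would exceed $\nu$. Shorten this part to length $\lfloor h\nu\rfloor$, which is at least $w_i\nu$. Its ratios all exceeded $\nu$ before, and they are all at least $\nu$ afterwards. So $\nu$ is unchanged, and by (\ref{prod}) so is $J^*$. By Lemma~\ref{mono}(i), we may therefore assume that all $n_i\le h\nu$.

Let $a=\lfloor\nu\rfloor$, and number the parts so that $n_i>a$ exactly when $i\le s$. These parts have $n_i>\nu$, so $s<h\le H$. Their lengths are at most $2ha\le Ha$. The other parts have length $a$. Thus Proposition~\ref{core} applies with condition (a).

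Each term in the maximum that defines $\Gamma_s(\vn)$ is a product of $h$ factors. Each factor is either $a\le\nu$ or a ratio of a special part, and no ratio is used twice. By (\ref{prod}), $\Gamma_s(\vn)\le\Gamma_m(\vn)$. Using (\ref{V}), we obtain
\[T(\vn,d,\vw)\ge(1-6\eps)\frac{V(\vn)}{\Gamma_m(\vn)}\ge(1-7\eps)J^*.\]

\vspace{0.2cm}Case 2: $t<h$.\vspace{0.1cm}

Let $a=\lfloor(1-\eps/t)\nu\rfloor$. Then $a\ge\nu/2$ and $(a/\nu)^t\ge1-\eps-t/\nu\ge1-2\eps$. Number the parts so that $n_i<w_ia$ exactly when $i\le s$. Each of these parts has a ratio $n_i/w_i<\nu$, so $s\le t$.

We claim that $w_i\le t^2/\eps$ for $i\le s$. This is clear if $w_i\le t$. Otherwise $n_i/(w_i-t)\ge\nu$, because at most $t$ ratios are smaller than $\nu$. Then
\[(w_i-t)\nu\le n_i<w_i(1-\eps/t)\nu,\]
which proves the claim. Consequently, $w_1+\cdots+w_s\le H$, and $a\le n_i\le Ha$ for $i\le s$.

For each $i>s$, replace the $i$-th part by $w_i$ parts of length $a$ and weight one. This preserves $W$, $t$ and $h$. Proposition~\ref{core} applies to the new parameters with condition (b). By Lemma~\ref{mono}(iii) and (\ref{V}),
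\[T(\vn,d,\vw)\ge(1-7\eps)\min_{\vh}\ a^{t-t_1-\cdots-t_s}\prod_{i\le s}\frac{n_i^{t_i}\,h_i!}{w_i!}.\]
Each term in this minimum is a product of $t$ factors. Each factor is either $a\le\nu$ or one of the original ratios, and no ratio is used twice. By (\ref{prod}), the term is at least $(a/\nu)^tJ^*\ge(1-2\eps)J^*$. This proves (\ref{goal2}), and with it Theorem~\ref{main}.\hfill$\square$

\section{MCWCs with Equal Lengths and Weights}\label{equal}

In this section all parts have length $n$ and weight $w$, so $W=mw$.

\subsection{Codes with many parts}

When $u\le m$, no special parts are needed, and the exponent depends only on $w$. The case $t\le m$ below is the Reed--Solomon construction of \cite{Loop}. The new case is $h\le m$.

\begin{theorem}\label{many}
There is an absolute constant $C_1$ such that $M(m,n,d,w)\ge(1-\eps)J$ whenever $0<\eps\le1/2$, $u\le m$ and $n\ge(C_1mw/\eps)^{2w+6}$.
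\end{theorem}

\begin{proof}
It is enough to obtain the factor $1-4\eps$. Put $\eta=\eps/W$ and $L_1=\max\{L_0,\eta^{-4}\}$. For $L\ge L_1$, Lemma~\ref{primes} gives a prime $\ell\in[(1-\eta)L,L]$, and $\ell\ge W$. So there is a Reed--Solomon code of length $W$ and dimension $t$ over $\FF_\ell$. Both values of $L$ used below are at least $L_1$ if $C_1$ is large.

Suppose that $t\le m$. Then $J\le(n/w)^t$. Take $L=n/w$. By Lemma~\ref{mono}(iii), the Reed--Solomon code gives $M(m,n,d,w)\ge\ell^t\ge(1-\eps)J$.

Suppose that $h\le m$. Then $J\le V(\vn)/(n-w+1)^h$. Let $D=\max\{2,w\}$, and choose a prime $q$ with $W^2/\eps<q\le2W^2/\eps$. Take $m$ cells, and let $\F$ consist of the regular sets with $w$ points in each cell. As in (\ref{Fsize}), Lemma~\ref{base} gives a family $\F'$ of at least $(1-\eps)q^{Dt}/(w!)^m$ sets. Since $w\le D$, no two of them share $t$ points.

Take $L=(1+2\eta)n/q^D$, and label each member of $\F'$ by each of the $\ell^t$ Reed--Solomon codewords. We get an MCWC of distance at least $d$ with parts of length $n'=q^D\ell$, where $n\le n'\le(1+2\eta)n$. Its size is at least $(1-\eps)(n')^t/(w!)^m$. By Lemma~\ref{mono}(ii) and (\ref{V}),
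\[M(m,n,d,w)\ge(1-\eps)\frac{V(\vn)}{(n')^h}\ge(1-\eps)\Bigl(\frac{n-w+1}{n'}\Bigr)^hJ\ge(1-4\eps)J.\qedhere\]
\end{proof}

For $w=2$ we always have $u\le W/2=m$, which gives the following.

\begin{corollary}
If $n\to\infty$ and $m\le n^{1/11}$, then $M(m,n,d,2)\sim J$, uniformly in $d$.
\end{corollary}

\subsection{Limits on the total weight}

The next bound is an instance of the code--anticode argument.

\begin{proposition}\label{anti}
If $2\le h\le m$ and $w<n$, then
\[M(m,n,d,w)\le\frac{(n-w+1)^2}{(m-h+2)\,w(n-w)}\,J.\]
\end{proposition}

\begin{proof}
Since $\binom{n-w+k}{k}\le(n-w+1)^k$, we have $J=V(\vn)/(n-w+1)^h$. Fix a word, and mark one of its points in each of the first $h-2$ parts. Consider all words obtained by moving the marked points freely within their parts and exchanging at most one point in total in the other parts. Their number is
\[(n-w+1)^{h-2}\bigl(1+(m-h+2)w(n-w)\bigr).\]
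Any two of them share at least $W-h=t$ points. So every image of this family under permutations of the points within the parts contains at most one codeword. Averaging over these permutations gives the bound.
\end{proof}

For fixed $d\ge6$ and $w=o(n)$, asymptotic tightness therefore forces $W\le(1+o(1))n$. Hence the exponent $1/(2d+3)$ in Corollary~\ref{cor}(i) cannot be replaced by any number greater than one.

For fixed strength, classical tools and Corollary~\ref{cor} give the exact threshold. For the case $m=1$, see \cite{Kuz95}.

\begin{proposition}
Fix $t\ge2$ and $\eta>0$, and let $n/w\to\infty$. If $mw^2\le(1-\eta)n$, then $M(m,n,d,w)\sim J$. If $mw^2\ge(1+\eta)n$, then $M(m,n,d,w)=o(J)$.
\end{proposition}

\begin{proof}
Put $\kappa=n/w$, so that $mw^2/n=W/\kappa$. Each term in the minimum in (\ref{J}) is a product of $t$ factors $(n-k)/(w-k)\ge\kappa$. Hence $J\ge\kappa^t$. By passing to subsequences, we may assume that $W$ is bounded or tends to infinity. If $W$ is bounded, only the first case can occur, and Corollary~\ref{cor}(iv) applies.

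Let $W\to\infty$. A type with all $t_i\le\lceil t/m\rceil$ involves only factors with $k<t/m$. Each of these is at most $\kappa/(1-t/W)$, so $J\sim\kappa^t$.

If $W\le(1-\eta)\kappa$, take a prime $\ell$ with $W\le\ell\le\kappa$ and $\ell\sim\kappa$. A Reed--Solomon code over $\FF_\ell$ gives $\ell^t\sim J$ codewords.

If $W\ge(1+\eta)\kappa$, regard the code as a constant-weight code of length $\kappa W$ and weight $W$. Apply Johnson's recursion $t-2$ times and then his second bound \cite{Johnson}. With $n'=\kappa W-t+2$ and $w'=W-t+2$, this gives
\[M(m,n,d,w)\le(1+o(1))\kappa^{t-2}\,\frac{n'(w'-1)}{(w')^2-n'}
\le(1+o(1))\frac{\kappa^{t-1}W}{W-2t-\kappa}=O(\kappa^{t-1}).\qedhere\]
\end{proof}

\section{Conclusion}

The Johnson type bound for MCWCs is asymptotically tight under one condition on the critical length, with no further restriction on the number of parts or on the ratios of the lengths. For fixed distance or fixed strength, the total weight may be a power of the length.

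Two questions remain open. For fixed $d\ge6$, we know only that the best exponent in Corollary~\ref{cor}(i) lies between $1/(2d+3)$ and $1$. It is also natural to ask whether $W\le n^c$, for an absolute constant $c>0$, suffices for all distances at once. We have proved this when all parts have the same length and weight two. In general, our range for unrestricted distance is only polylogarithmic in $n$.

\begin{thebibliography}{99}

\bibitem{BB} R. F. Bailey and A. C. Burgess, ``Generalized packing designs,'' {\em Discrete Math.}, vol. 313, 2013.

\bibitem{Blanchard} J. L. Blanchard, ``A construction for Steiner 3-designs,'' {\em J. Combin. Theory Ser. A}, vol. 71, 1995.

\bibitem{CheeG} Y. M. Chee, ``A $G$-invariant Erd\H{o}s--Hanani theorem with applications to optical orthogonal and constant-weight codes,'' arXiv:2610.10973, 2026.

\bibitem{Loop} Y. M. Chee, Z. Cherif, J.-L. Danger, S. Guilley, H. M. Kiah, J.-L. Kim, P. Sol\'e, and X. Zhang, ``Multiply constant-weight codes and the reliability of loop physically unclonable functions,'' {\em IEEE Trans. Inf. Theory}, vol. 60, 2014.

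\bibitem{CGKLZZ} Y. M. Chee, F. Gao, H. M. Kiah, A. C. H. Ling, H. Zhang, and X. Zhang, ``Decompositions of edge-colored digraphs: A new technique in the construction of constant-weight codes and related families,'' arXiv:1401.3925, 2014.

\bibitem{CKZZ} Y. M. Chee, H. M. Kiah, H. Zhang, and X. Zhang, ``Constructions of optimal and near-optimal multiply constant-weight codes,'' arXiv:1411.2513, 2014.

\bibitem{Cover} T. M. Cover, ``Enumerative source encoding,'' {\em IEEE Trans. Inf. Theory}, vol. 19, 1973.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, ``Lower bounds for constant weight codes,'' {\em IEEE Trans. Inf. Theory}, vol. 26, 1980.

\bibitem{Ingham} A. E. Ingham, ``On the difference between consecutive primes,'' {\em Quart. J. Math.}, vol. 8, 1937.

\bibitem{Johnson} S. M. Johnson, ``A new upper bound for error-correcting codes,'' {\em IRE Trans. Inf. Theory}, vol. 8, 1962.

\bibitem{Kahn} J. Kahn, ``A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,'' {\em Random Structures Algorithms}, vol. 8, 1996.

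\bibitem{Keevash} P. Keevash, ``The existence of designs II,'' arXiv:1802.05900, 2018.

\bibitem{Kuz77} N. N. Kuzjurin, ``Minimal coverings and maximal packings of $(k-1)$-subsets by $k$-subsets,'' {\em Mat. Zametki}, vol. 21, 1977.

\bibitem{Kuz95} N. N. Kuzjurin, ``On the difference between asymptotically good packings and coverings,'' {\em European J. Combin.}, vol. 16, 1995.

\bibitem{LS} M. Liu and C. Shangguan, ``Approximate generalized Steiner systems and near-optimal constant weight codes,'' {\em J. Combin. Theory Ser. A}, vol. 209, 2025.

\bibitem{Mandelbaum} D. M. Mandelbaum, ``On a class of arithmetic codes and a decoding algorithm,'' {\em IEEE Trans. Inf. Theory}, vol. 22, 1976.

\bibitem{MP} U. Mart\'inez-Pe\~nas, ``Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring,'' arXiv:1710.03109, 2017.

\bibitem{MPK} U. Mart\'inez-Pe\~nas and F. R. Kschischang, ``Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes,'' arXiv:1809.11158, 2018.

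\bibitem{Rodl} V. R\"odl, ``On a packing and covering problem,'' {\em European J. Combin.}, vol. 6, 1985.

\bibitem{WLS} X. Wang, S. Li, and M. Shi, ``The existence of generalized Steiner systems,'' arXiv:2611.26226, 2026.

\bibitem{WWSG} X. Wang, H. Wei, C. Shangguan, and G. Ge, ``New bounds and constructions for multiply constant-weight codes,'' arXiv:1512.08220, 2015.

\bibitem{Wilson} R. M. Wilson, ``An existence theory for pairwise balanced designs, III: Proof of the existence conjectures,'' {\em J. Combin. Theory Ser. A}, vol. 18, 1975.

\end{thebibliography}

\end{document}
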